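# Rényi Entropic Cosmology Constrained by the Speed of Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rényi entropic cosmology (REC) follows from the first law of thermodynamics on the apparent horizon, and a recent fit to late-time data gave $\lambda\simeq3.7\times10^{-124}$ for its entropy parameter. We show that the same law determines how gravitational waves propagate, once it is also required to hold for small spherical perturbations of the Universe. For any horizon entropy $S_h$, and any local covariant theory with scalar or vector extra fields and a second-order tensor wave equation, the speed and friction of the waves obey $c_T^2-1=\alpha_M=d\ln(dS_h/dS_{BH})/d\ln a$. No action is assumed. For the full Rényi entropy this gives $c_T^2=1-3\Omega_m\lambda S_{BH}$ at late times, and GW170817 then requires $-7\times10^{-138}\lesssim\lambda\lesssim3\times10^{-137}$. This limit lies thirteen orders of magnitude below the fitted value and more than fifty below the nucleosynthesis bound. Under the same assumptions, the REC expansion history agrees with $\Lambda$CDM to a few parts in $10^{15}$, and the Tsallis and Barrow exponents lie within about $10^{-14}$ of their area-law values.

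## I. Introduction

Supernova distances established that the cosmic expansion is accelerating [1]. A cosmological constant describes this well, but its size is unexplained, and the DESI DR2 baryon acoustic oscillation data have renewed interest in evolving alternatives [2]. One group of alternatives comes from horizon thermodynamics. Jacobson obtained Einstein's equations from the Clausius relation [3], and Hayward formulated a first law for trapping horizons in any spherically symmetric spacetime [4]. On the apparent horizon of a Friedmann–Lemaître–Robertson–Walker (FLRW) universe, this law reproduces the Friedmann equations [5]. Changing the entropy therefore changes the expansion history, and many entropies have been studied in this way [6].

Here we are mainly concerned with the Rényi entropy [7],

$$S_h=\frac1\lambda\ln(1+\lambda S),\tag{1}$$

where $S\equiv S_{BH}=A/4G$ is the Bekenstein–Hawking entropy of a horizon of area $A$. We set $c=\hbar=k_B=1$.

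The Friedmann equations of REC were derived in Refs. [8–10]. Sheykhi and Sooraki found $|\lambda|\lesssim10^{-85}$, in order of magnitude, from Big Bang nucleosynthesis (BBN) [9]. Kruglov proposed a solution without a cosmological constant in which $\lambda S\simeq0.96$ today [10]. Mazumdar, Malakar and Bhuyan combined DESI DR2 with supernovae, chronometers, standard sirens and growth data, and reported $\lambda\simeq(3.7$–$3.8)\times10^{-124}$ [11]. Related entropies have been fitted to DESI DR2 in Refs. [12, 13]. Since distances are measured to about a percent, such fits cannot probe corrections to the area law that are much smaller than a percent.

The speed of gravitational waves is known to a few parts in $10^{15}$ [14], but the homogeneous first law makes no prediction for it. Studies of primordial waves in entropic cosmology usually place the standard wave equation on the modified background [15]. Others perturb a particular set of entropy-inspired field equations and find luminal propagation [16].

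We instead derive the wave speed from the first law on the apparent horizon. The one additional thermodynamic requirement is that the law remain true when the Universe is slightly inhomogeneous, as it does in general relativity. The link exists because the linear field outside a spherical mass can be written locally as a transverse-traceless perturbation. It must then satisfy both the first law and the tensor wave equation.

Section II writes the first law in local form and recalls the REC background. Section III derives the propagation law and describes the data. Section IV gives the constraints and their scope, and Section V concludes.

## II. Rényi Entropic Cosmology

Take a general spherically symmetric metric,

$$ds^2=\gamma_{ab}\,dx^adx^b+R^2\,d\Omega^2,\qquad a,b=0,1,\tag{2}$$

and let $D_a$ be the covariant derivative of $\gamma_{ab}$. The apparent horizon is the locus where $D_aR$ is null and nonzero. Its area and areal volume are $A=4\pi R^2$ and $V=4\pi R^3/3$. Following Hayward [4], the temperature, work density and change of matter energy are

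$$T_h=\frac{\kappa}{2\pi},\quad \kappa=\tfrac12D^aD_aR,\quad W=-\tfrac12\gamma^{ab}T_{ab},\quad dE=A\,\hat T_{ab}D^bR\,dx^a+W\,dV.\tag{3}$$

A hat denotes the trace-free part with respect to $\gamma_{ab}$. For a perfect fluid in FLRW, the last expression becomes $dE=4\pi R^2\rho\,dR-4\pi HR^3(\rho+p)\,dt$, which is the form used in Refs. [9, 11]. The first law, evaluated along the horizon, is

$$dE=T_h\,dS_h+W\,dV.\tag{4}$$

We allow $S_h$ to be any twice continuously differentiable function of $S$ with positive slope, and define

$$f=\frac{dS_h}{dS},\qquad \sigma=\frac{d\ln f}{d\ln S}.\tag{5}$$

The area law has $\sigma=0$.

Equation (4) is equivalent to a local condition. The Ricci tensor of the metric (2) satisfies $\mathcal R_{ab}={}^{(2)}\mathcal R_{ab}-2D_aD_bR/R$, and ${}^{(2)}\mathcal R_{ab}$ is pure trace. Hence

$$D_aD_bR=\kappa\,\gamma_{ab}-\tfrac12R\,\hat{\mathcal R}_{ab}.\tag{6}$$

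Let $\xi^a\neq0$ be tangent to the horizon. Differentiating $D^bR\,D_bR=0$ along $\xi$ gives

$$\kappa\,\xi^aD_aR=\tfrac12R\,\hat{\mathcal R}_{ab}\,\xi^aD^bR.\tag{7}$$

Since $T_h\,dS_h=(\kappa fR/G)\,dR$, the first law becomes

$$\big(f\hat{\mathcal R}_{ab}-8\pi G\,\hat T_{ab}\big)\,\xi^aD^bR=0.\tag{8}$$

Write $\xi=\beta\ell+\bar\beta\bar\ell$, where $\ell^a\propto D^aR$ and $\bar\ell$ is the other radial null direction. A trace-free symmetric tensor in two dimensions vanishes on the pair $(\bar\ell,\ell)$, so only $\beta$ contributes to Eq. (8). If $\beta=0$, then $\xi^aD_aR\ne0$ and Eq. (7) forces $\kappa=0$. At nonzero temperature the first law therefore holds if and only if

$$\mathcal D\equiv f(S)\,\mathcal R_{ab}\ell^a\ell^b-8\pi G\,T_{ab}\ell^a\ell^b=0\qquad\text{on the horizon}.\tag{9}$$

In a flat FLRW universe the horizon has $R=1/H$ and $S=\pi/(GH^2)$. Its surface gravity is $\kappa=-H(1-q)/2$, where $q=-1-\dot H/H^2$. We consider epochs with $q\neq1$, which include the whole late Universe. Equation (9) then reads

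$$f\dot H=-4\pi G(\rho+p).\tag{10}$$

For the Rényi entropy $f=1/(1+\lambda S)$. Put $y=H^2/H_0^2$ and $x_0=\lambda S_0$, where $S_0=\pi/(GH_0^2)$. Integrating Eq. (10) with conserved matter and radiation gives

$$y=\Omega_{m0}(1+z)^3+\Omega_{r0}(1+z)^4+(1-\Omega_{m0}-\Omega_{r0})+x_0\ln\frac{y+x_0}{1+x_0}.\tag{11}$$

This is the equation of Ref. [10] with its integration constant retained, and it reduces to $\Lambda$CDM at $\lambda=0$. References [9, 11] use the truncation $f\simeq1-\lambda S$, valid for $|\lambda S|\ll1$.

## III. Methodology and Observational Data

As in Ref. [11], the background is spatially flat and matter is a perfect fluid. We make two further assumptions.

**(A1) Wave propagation.** The field equations are local and generally covariant. Any additional gravitational fields are scalars or vectors, each sharing the symmetry of the background. Light follows null geodesics. Transverse-traceless (TT) perturbations of

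$$ds^2=-dt^2+a^2(\delta_{ij}+h_{ij})\,dx^idx^j$$

obey

$$\ddot h_{ij}+(3+\alpha_M)H\dot h_{ij}-\frac{c_T^2}{a^2}\nabla^2h_{ij}=0,\tag{12}$$

where $\alpha_M(t)$ and $c_T^2(t)$ are unknown continuous functions. This is the usual parametrization, and it covers all Horndeski theories, for example [17].

**(A2) First law.** Equation (4) holds on the background horizon. With the same function $S_h(S)$, it also holds to first order for every spherically symmetric perturbation that solves the linearized field equations near the horizon.

General relativity satisfies both with $S_h=S$. Assumption (A2) goes beyond Refs. [8–11], which apply the first law only to exact FLRW. Section IV examines how far it can be relaxed. The derivation and the data are as follows.

**1. Local validity of the wave equation.** The linearized field equations are differential operators built from $\partial_t$, $\partial_i$, $\delta_{ij}$, $\epsilon_{ijk}$ and functions of time. Let them act on a TT tensor $h_{ij}$, with all other fields unperturbed.

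Every scalar or vector formed in this way vanishes identically. It contains a trace, a divergence, or a contraction of $\epsilon_{ijk}$ with a symmetric pair of indices. Every rank-two expression is a polynomial in $\partial_t$ and the curl acting on $h_{ij}$, since $\mathrm{curl}^2=-\nabla^2$ on TT tensors. Such a polynomial is fixed by its action on plane waves.

Consequently, a TT tensor that satisfies Eq. (12) on an open set solves all the linearized equations there. No boundary condition is needed.

**2. A spherical solution of the wave equation.** With $r=|\mathbf x|$, define

$$U=\frac1r,\qquad L=\ln(r+x_3),\qquad \eta_i=\tfrac12x_3\,\partial_iL-\tfrac72\,\delta_{i3}L.\tag{13}$$

Away from the half-axis $r+x_3=0$, we have $\nabla^2U=\nabla^2L=0$ and $\partial_3L=U$. Consider the tensor

$$B_{ij}\equiv2U\delta_{ij}+\partial_i\eta_j+\partial_j\eta_i=2U\delta_{ij}+x_3\,\partial_i\partial_jL-3(\delta_{i3}\partial_jL+\delta_{j3}\partial_iL).\tag{14}$$

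Direct differentiation gives

$$B_{ii}=6U-6U=0,\qquad \partial_iB_{ij}=(2+1-3)\,\partial_jU=0,\qquad \nabla^2B_{ij}=2\,\partial_i\partial_jU.\tag{15}$$

The tensor $\partial_i\partial_jU$ is also TT, and it is harmonic. For any constant $\zeta$, the TT perturbation $h_{ij}=\zeta B_{ij}+2s(t)\,\partial_i\partial_jU$ therefore solves Eq. (12) precisely when

$$\ddot s+(3+\alpha_M)H\dot s=c_T^2\,\frac{\zeta}{a^2}.\tag{16}$$

The terms containing $\eta_i$ are removed by a time-independent change of spatial coordinates. This change leaves the fluid and the additional fields at their background values. The metric perturbation becomes

$$h_{ij}=2\zeta U\delta_{ij}+2s(t)\,\partial_i\partial_jU,\tag{17}$$

which is spherically symmetric. The excluded half-axis can point in any direction, and the field equations are local and covariant. Hence Eq. (17) solves the linearized theory for all $r>0$. It describes the field outside a central mass, with the surrounding density and pressure unperturbed.

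**3. The first law on the perturbed horizon.** To first order in $\zeta$ and $s$, the metric of Eq. (17) is $ds^2=-dt^2+X^2dr^2+R^2d\Omega^2$, with

$$X=a\Big(1+\frac\zeta r+\frac{2s}{r^3}\Big),\qquad R=ar\Big(1+\frac\zeta r-\frac s{r^3}\Big).\tag{18}$$

With a prime denoting $\partial_r$, it follows that

$$\frac{\dot X}X=H+\frac{2\dot s}{r^3},\qquad \frac{\dot R}R=H-\frac{\dot s}{r^3},\qquad \Gamma\equiv\frac{R'}X=1-\frac\zeta r.\tag{19}$$

The horizon condition is $\dot R=\Gamma$. Its background root $r_h=1/\dot a$ is simple, so the horizon persists under the perturbation. On it,

$$\frac1{R^2}=\frac{1-\Gamma^2+\dot R^2}{R^2}=H^2+\frac2{r_h^3}\Big(\frac\zeta{a^2}-H\dot s\Big).\tag{20}$$

The zeroth-order term is independent of $r$, so the displacement of the horizon adds nothing further at first order. The horizon entropy $S=\pi R^2/G$ changes by

$$\frac{\delta S}S=-\frac2{H^2r_h^3}\Big(\frac\zeta{a^2}-H\dot s\Big).\tag{21}$$

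Next take $\ell=u-n$, with $u=\partial_t$ and $n=X^{-1}\partial_r$. The $uu$, $un$ and $nn$ components of $D_aD_bR$ are respectively $\ddot R$, $\dot\Gamma=0$ and $(\Gamma'-\dot X\dot R)/X$. Equations (6) and (19) give

$$\mathcal R_{\ell\ell}=-2\Big[\frac{\ddot R}R-\frac{\dot X\dot R}{XR}+\frac{\Gamma'}{XR}\Big]=-2\dot H+\frac2{r_h^3}\Big(\ddot s+3H\dot s-\frac\zeta{a^2}\Big).\tag{22}$$

The matter term $T_{\ell\ell}=\rho+p$ is unperturbed. Define the background quantity

$$\nu\equiv\frac{d\ln f}{d\ln a}=-\frac{2\dot H}{H^2}\,\sigma=2(1+q)\,\sigma.\tag{23}$$

Insert Eqs. (21) and (22) into Eq. (9), with $\delta f=f\sigma\,\delta S/S$. The zeroth order cancels by Eq. (10), leaving

$$\mathcal D=\frac{2f}{r_h^3}\Big[\ddot s+(3+\nu)H\dot s-(1+\nu)\frac\zeta{a^2}\Big].\tag{24}$$

Eliminating $\ddot s$ with Eq. (16), we find

$$\mathcal D=\frac{2f}{r_h^3}\Big[(\nu-\alpha_M)H\dot s+(c_T^2-1-\nu)\frac\zeta{a^2}\Big].\tag{25}$$

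At any chosen time, $\dot s$ and $\zeta$ are independent free data. Assumption (A2) requires $\mathcal D=0$ for all of them, so both coefficients vanish:

$$\boxed{\;c_T^2-1=\alpha_M=\frac{d\ln f}{d\ln a}=2(1+q)\,\frac{S\,d^2S_h/dS^2}{dS_h/dS}\;}\tag{26}$$

This is our central result. In particular, when $\dot H\ne0$, gravitational waves are luminal throughout an epoch if and only if $S_h$ is an affine function of the area over that epoch.

**4. Regular perturbations.** The solution (17) is singular at the origin, although it is used only near the horizon. With one additional condition, it is enough to impose the first law on perturbations that are smooth everywhere.

Consider scalar modes $h_{ij}=2\zeta(t)Q\,\delta_{ij}+2s(t)\,\partial_i\partial_jQ$ with $\nabla^2Q=-k^2Q$. The other perturbations are proportional to $Q$ or $\partial_iQ$. The amplitude equations depend on $Q$ only through $k^2$. Suppose that:

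- They reduce to a finite system $\dot Y=M(t,k^2)Y$. Both $M$ and the linear map from $Y$ to the amplitudes are smooth in $t$, rational in $k^2$ and regular at $k=0$.
- The system at $k=0$ contains the solutions of step 2.

This says that the two long-wavelength adiabatic modes [18] are limits of modes with $k>0$. In Einstein gravity with dust, for example, $Y=(\zeta,s,\dot s)$ obeys $\dot\zeta=0$ and $\ddot s+3H\dot s=\zeta/a^2$ for every $k$.

For radial $Q$, the identity $Q''=-2Q'/r-k^2Q$ reduces the first-order part of $\mathcal D$ to $P_1Q(r_h)+P_2Q'(r_h)$. At fixed $t$ and $Y(t)$, the coefficients $P_1$ and $P_2$ are rational in $k^2$ and regular at zero. The first law for the smooth profiles $Q=\sin(kr)/r$ then gives

$$(P_1-P_2/r_h)\sin kr_h+kP_2\cos kr_h=0\tag{27}$$

on an interval of $k$. Since $\tan kr_h$ is not a rational function, $P_1$ and $P_2$ vanish identically. Thus $\mathcal D=0$ also for $Q=\cos(kr)/r$. At $k=0$ this profile is $U$, and Eq. (26) follows as before.

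**5. Consistency checks.** The regularized four-dimensional Einstein–Gauss–Bonnet theory [19, 20] provides an independent test. On its branch with zero scalar charge, the background obeys Eq. (10) with $f=1+bH^2$ for a constant $b$. The tensor Lagrangian computed from its action is proportional to

$$a^3\big[f\,\dot h_{ij}^2-(f+2b\dot H)(\partial_kh_{ij})^2/a^2\big];$$

see Eqs. (27), (28) and (32) of Ref. [20]. Hence $c_T^2-1=\alpha_M=2b\dot H/f$, in agreement with Eq. (26).

The two assumptions are also compatible, at the linear order they concern, for every entropy. Impose Eq. (9) at every point and for every null vector $\ell=u-n$, with $S=\pi/(G\psi)$. Here $u$ is the fluid velocity and $\psi$ is the sectional curvature of the plane orthogonal to $u$ and $n$. On a spherical horizon $\psi=1/R^2$, so the linearized equations satisfy (A2). For TT perturbations,

$$\delta\mathcal R_{\ell\ell}=\tfrac12\big(\ddot h+3H\dot h-a^{-2}\nabla^2h\big)_{nn},\qquad \delta\psi=-\tfrac12\big(H\dot h-a^{-2}\nabla^2h\big)_{nn}.$$

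The linearized equation $\delta\mathcal R_{\ell\ell}=\nu\,\delta\psi$ is then Eq. (12) with the coefficients (26). We make no claim about a nonlinear completion of this example.

**6. GW170817 and GRB 170817A.** The gamma-ray burst arrived $1.74\pm0.05$ s after the merger signal, from a source at about 40 Mpc and $z\simeq0.01$. Reference [14] adopts a conservative distance of 26 Mpc and an emission lag between 0 and 10 s, and obtains

$$-3\times10^{-15}\le c_T-1\le7\times10^{-16}.\tag{28}$$

This is a conservative timing interval, not a $1\sigma$ error. For a varying speed it applies to the conformal-time average along the path. As in other dark-energy applications of this event [21], we use Eq. (12) on the FLRW background at the observed frequencies. All numbers below follow from Eq. (28) by direct substitution.

## IV. Constraints and Cosmological Implications

We now combine Eqs. (26) and (28). Table I gives the predictions for published REC solutions, and Table II gives the limits for several entropies.

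**1. Constraint on the Rényi parameter.** For the entropy (1), $\sigma=-\lambda S/(1+\lambda S)$. Equation (10) gives $2(1+q)=(3\Omega_m+4\Omega_r)(1+\lambda S)$, where $\Omega_i=8\pi G\rho_i/(3H^2)$. The factors $1+\lambda S$ cancel in Eq. (26), so

$$c_T^2=1-(3\Omega_m+4\Omega_r)\,\lambda S,\tag{29}$$

with no expansion in $\lambda$. Radiation is negligible at the redshift of the source.

The deviation $\nu$ has a fixed sign, so it cannot average to zero. It is also nearly constant along the path. Indeed $\nu\propto(1+z)^3/H^4$, so $d\ln|\nu|/d\ln(1+z)=3-4(1+q)$. The conditions $1+\lambda S>0$ and $c_T^2>0$ imply $0<1+q<(1+3\Omega_m)/2$. For $\Omega_m\le2/3$ the logarithmic slope lies between $-3$ and $3$, and $\nu$ changes by at most about 3% over $z\le0.01$.

Equation (28) therefore gives $-6\times10^{-15}\lesssim\nu_0\lesssim1.4\times10^{-15}$. We take $\Omega_{m0}=0.30$ and $H_0=68$ km s$^{-1}$ Mpc$^{-1}$, for which $S_0=2.23\times10^{122}$ and $3\Omega_{m0}S_0=2.0\times10^{122}$. Then

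$$\boxed{\;-7\times10^{-138}\lesssim\lambda\lesssim3\times10^{-137}\;}\tag{30}$$

The endpoints scale as $H_0^2/\Omega_{m0}$. Even $H_0=75$ km s$^{-1}$ Mpc$^{-1}$ with $\Omega_{m0}=0.25$ gives $|\lambda|<5\times10^{-137}$. The truncated entropy has $\sigma=-\lambda S/(1-\lambda S)$ and gives the same limit within its range of validity.

**TABLE I.** Wave speed implied by Eq. (26) for published REC solutions, and the approximate time by which the waves would trail light over 40 Mpc.

| Solution | $\lambda S_0$ | $q_0$ | $c_T$ | Delay |
|---|---|---|---|---|
| Ref. [11], truncated entropy | 0.083 | $-0.52$ | 0.96 | $6\times10^6$ yr |
| Ref. [10], full entropy | 0.959 | $-0.535$ | 0.74 | $5\times10^7$ yr |

**2. Comparison with the late-time fit.** Equation (30) excludes the value reported in Ref. [11], but it does not conflict with the data used there. That analysis samples an integration constant $C$ and derives $\lambda$ from

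$$\lambda S_0=\frac{1-\Omega_{m0}-\Omega_{r0}}{\ln(CH_0^2)}.\tag{31}$$

The prior is flat on $0\le C\le2$, in units of (km s$^{-1}$ Mpc$^{-1}$)$^{-2}$. For $H_0=68.3$ km s$^{-1}$ Mpc$^{-1}$ and $\Omega_{m0}=0.295$, the midpoint $C=1$ already gives $\lambda=3.8\times10^{-124}$. The range $0.1\le C\le2$, which carries 95% of the prior, maps to $\lambda=(3.5$–$5.2)\times10^{-124}$.

The scale of the reported value is thus set by the prior. The $\Lambda$CDM limit $\lambda=0$ has a $\chi^2$ higher by only 0.86–3.52 in that analysis, a difference of less than $2\sigma$ for one parameter.

**3. Expansion history and dark energy.** Define an effective dark-energy density by $H^2=8\pi G(\rho+\rho_{DE})/3$. Equation (10) gives $\rho_{DE}+p_{DE}=\lambda S(\rho+p)$. Equation (29) then becomes a relation between observables that contains no free parameter:

$$c_T^2=1-3\,\Omega_{DE}\,(1+w_{DE}).\tag{32}$$

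A departure from $w_{DE}=-1$ in REC is therefore accompanied by a comparable change in the wave speed. Today,

$$-7\times10^{-16}\lesssim1+w_{DE}\lesssim3\times10^{-15}.\tag{33}$$

The restriction extends to the whole past. Let $y_\Lambda$ be the $\Lambda$CDM value of $y$ for the same density parameters. For $z\ge0$ we have $y\ge1$, so $v=(y+x_0)/(1+x_0)$ satisfies $1\le v\le y/(1-|x_0|)$. Using $\ln v\le v/e$ in Eq. (11), together with $|x_0|<7\times10^{-15}$, gives

$$\frac{|y-y_\Lambda|}{y}\le\frac{|x_0|}{e\,(1-|x_0|)}<3\times10^{-15}\qquad\text{for all }z\ge0.\tag{34}$$

The Rényi correction can then neither account for the DESI preference for evolving dark energy nor shift the inferred $H_0$.

**4. Other generalized entropies.** With $q_0=-0.55$, Eqs. (26) and (28) give, for any entropy,

$$-7\times10^{-15}\lesssim\sigma\lesssim1.6\times10^{-15}.\tag{35}$$

Here $\sigma$ is averaged over the horizon areas reached while the signal travelled, which lie within 1% of the present area. The result is independent of the normalization of $S_h$ and of any cosmological constant. It does not restrict an entropy that departs from the area law only at much smaller areas.

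**TABLE II.** Approximate limits from GW170817 under assumptions (A1) and (A2).

| Entropy | $S_h$ | $\sigma$ | Limit |
|---|---|---|---|
| Rényi | $\lambda^{-1}\ln(1+\lambda S)$ | $-\lambda S/(1+\lambda S)$ | $-7\times10^{-138}\lesssim\lambda\lesssim3\times10^{-137}$ |
| Tsallis | $\propto S^{\delta}$ | $\delta-1$ | $-7\times10^{-15}\lesssim\delta-1\lesssim1.6\times10^{-15}$ |
| Barrow | $\propto S^{1+\Delta/2}$ | $\Delta/2$ | $-1.3\times10^{-14}\lesssim\Delta\lesssim3\times10^{-15}$ |
| Kaniadakis | $K^{-1}\sinh KS$ | $KS\tanh KS$ | $\lvert K\rvert\lesssim2\times10^{-130}$ |
| Kruglov | $S/(1+\gamma S)$ | $-2\gamma S/(1+\gamma S)$ | $-3.5\times10^{-138}\lesssim\gamma\lesssim1.5\times10^{-137}$ |

For comparison, BBN gives $\Delta\lesssim1.4\times10^{-4}$ [22], and DESI DR2 with supernovae constrains $\Delta$ at the level of $10^{-2}$ [12].

**5. Robustness and scope.** The first law need not hold exactly. At an instant with $\dot s=0$, Eqs. (21) and (25) give, for $\nu\ne0$,

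$$\frac{\mathcal D}{\delta f\,\mathcal R_{\ell\ell}}=1-\frac{c_T^2-1}{\nu}.\tag{36}$$

The denominator is the term that the departure from the area law adds to the perturbed first law. Suppose the law fails by at most a fraction $\theta<1$ of this term. Then $(c_T^2-1)/\nu\ge1-\theta$, and Eq. (30) weakens by at most a factor $1/(1-\theta)$. Even $\theta=0.99$ leaves $|\lambda|\lesssim3\times10^{-135}$.

One may also add to Eq. (9) a heat flux that depends on time and on the local expansion rates $\dot X/X$ and $\dot R/R$, such as a viscous term. By Eq. (19), this flux is unperturbed when $\dot s=0$. It can change the friction, but $c_T^2=1+\nu$ still holds.

The bound can be avoided by giving up either assumption. Without (A2), the expansion history (11) can be reproduced with luminal waves, for example by general relativity with a suitable dark-energy fluid. The ratio (36) then equals one. The Rényi function serves in that case as a parametrization of $H(z)$, and it does not satisfy the first law on a perturbed horizon. Without (A1), new physics could alter the wave equation between cosmological and LIGO frequencies, a caveat shared by other dark-energy bounds from GW170817 [23].

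## V. Conclusion

We have shown that the first law on a slightly perturbed apparent horizon fixes both the speed and the friction of gravitational waves in terms of the horizon entropy. For REC the prediction is linear in $\lambda$, and GW170817 gives $-7\times10^{-138}\lesssim\lambda\lesssim3\times10^{-137}$. Under (A1) and (A2), this excludes the solutions of Refs. [10, 11] and makes the REC expansion history observationally identical to that of $\Lambda$CDM.

Several ingredients come from earlier work. The first law in spherical symmetry is Hayward's [4], and its null-null form parallels Jacobson's argument [3]. The overlap between scalar and tensor perturbations with harmonic profiles is known from studies of adiabatic modes and of the decomposition theorem [24]. Saltas, Sawicki, Amendola and Kunz showed that modified tensor propagation accompanies scalar anisotropic stress in broad classes of theories [25]. The closest result is the Gauss–Bonnet wave speed [19, 20], which was derived from a specific theory and compared with GW170817 in Ref. [20]. What is new here is the derivation of Eq. (26) for an arbitrary entropy from the first law, without an action, together with the resulting limits.

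Multimessenger events at larger distances would lengthen the baseline and test Eq. (26) over a wider range of horizon areas.

## Data Availability

No new data were generated, and no numerical fit or simulation was performed. All observational inputs are taken from the cited publications.
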